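\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
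\newcommand{\bp}{{\bf p}}
\newcommand{\bff}{{\bf f}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Brill-Noether theorems on ruled surfaces]{Brill-Noether theorems and tensor products of vector bundles on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Brill-Noether theorem of Coskun and Huizenga from Hirzebruch surfaces to ruled surfaces over curves of any genus. We find the Betti numbers of the general prioritary sheaf of any Chern character when the invariant $e$ of the surface is nonnegative, when the genus is at most one, and when the surface is very general with given $e<0$. On the remaining surfaces we do so for all multiples of the character beyond an explicit bound. Finally, on every irrational geometrically ruled surface, we give a closed formula for the cohomology of the tensor product of two general bundles, valid for all large multiples of their characters.
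\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

G\"ottsche and Hirschowitz \cite{GH} proved that a general stable bundle on $\PP^2$ is \emph{nonspecial}, meaning that at most one of its cohomology groups is nonzero. Coskun and Huizenga \cite{CH} computed the cohomology of a general stable bundle on a Hirzebruch surface, and found that the negative section accounts for all special behavior. In this paper, we allow the base of the ruling to be any curve. When the base has positive genus we also solve a harder problem, the computation of the cohomology of a tensor product of two general bundles.

Let $\pi:X\to C$ be a geometrically ruled surface over a smooth complex projective curve of genus $g$. Let $F$ be the class of a fiber, and let $E$ be a section of minimal self-intersection $E^2=-e$. We write $\nu(\bv)=c_1(\bv)/r(\bv)$ and $\Delta(\bv)$ for the total slope and the discriminant of a Chern character $\bv$ of positive rank, and we call $\lceil \nu(\bv)\cdot F\rceil$ the \emph{level} of $\bv$. By a theorem of Walter \cite{Walter}, the stack $\cP_F(\bv)$ of $F$-prioritary sheaves is irreducible. If $H$ is ample and $H\cdot(K_X+F)<0$, then the $\mu_H$-semistable sheaves form an open substack of $\cP_F(\bv)$. Whenever such sheaves exist, our results therefore apply to the general one.

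Our first theorem specializes to the theorem of Coskun and Huizenga when $g=0$.

\begin{theorem}\label{thm-introBN}
Suppose that $e\geq 0$, or that $g\leq 1$, or that $X$ is very general among the ruled surfaces over $C$ with invariant $e$. Let $\bv$ be a character of positive rank and level $k\geq 0$ with $\Delta(\bv)\geq 0$. Then a general $\cV\in \cP_F(\bv)$ has $H^2(X,\cV)=0$ and
$$h^0(X,\cV)=\max\{0,\chi(\bv),\chi(\bv(-E)),\ldots,\chi(\bv(-kE))\}.$$
If $e\leq 0$, or if $\nu(\bv)\cdot E\geq g-1$, then $\cV$ is nonspecial. If $e>0$, $\chi(\bv)\geq 0$ and $\nu(\bv)\cdot E<g-1$, then $\cV$ is special.

On an arbitrary $X$, the same conclusions hold for the character $n\bv$ as soon as $n\geq (k+1)^2/2$.
\end{theorem}

The curve $C$ is arbitrary throughout. Serre duality takes care of negative levels, and in \S\ref{ssec-nonadm} we also remove the assumption $\Delta(\bv)\geq 0$.

To state the second theorem, note that a general $\cV\in\cP_F(\bv)$ of level $k$ restricts to a general fiber as $\OO(k)^a\oplus \OO(k-1)^b$ with $a>0$. The first summand is the restriction of a canonical subsheaf $\cV^+=\pi^*A(kE)$, whose character $\bv^+$ is an explicit function of $\bv$ (see \S\ref{ssec-num}). We denote the tensor product of characters by juxtaposition.

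\begin{theorem}\label{thm-introTensor}
Let $X$ be any geometrically ruled surface over a curve of genus $g\geq 1$. Let $\bv,\bw$ be characters of positive rank and nonnegative discriminant, and let $N$ be the sum of their levels. For all sufficiently large $n,n'$ and general $\cV\in\cP_F(n\bv)$, $\cW\in \cP_F(n'\bw)$, the number $h^0(X,\cV\te\cW)/nn'$ is the largest of
$$0,\qquad \chi(\bv\bw(-jE))\quad (0\leq j<N),$$
$$\chi(\bv^+\bw(-jE)),\qquad \chi(\bv\bw^+(-jE))\quad (0\leq j\leq N).$$
If $e\leq 0$, only the terms with $j=0$ are needed.
\end{theorem}

Duality and Riemann-Roch then give the other Betti numbers. Thus the negative section and the subsheaves $\cV^+$ and $\cW^+$ are the only sources of special cohomology. The theorem is false in genus $0$, and it is false without passing to multiples (Examples \ref{ex-genus0} and \ref{ex-multiple}).

One would like Theorem \ref{thm-introBN} to hold for every character on every $X$. We do not prove this. What remains open is the case of small ranks on special surfaces with $g\geq 2$ and $e<0$. In \S\ref{ssec-notes} we show that this case is equivalent to a question about symmetric powers of a stable rank two bundle.

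Since \cite{CH}, theorems of this kind have been obtained for del Pezzo surfaces of degree at least four \cite{LZ}, for general blowups of the plane with suitable polarizations \cite{Zhao}, and for $K$-trivial surfaces; see the survey \cite{CHN}. On irrational ruled surfaces, the closest work we know is that of Aprodu, Casnati, Costa, Mir\'o-Roig and Teixidor i Bigas \cite{ACCMT}. They relate Ulrich line bundles on $\PP\cE$ to theta divisors of symmetric powers of $\cE$. They prove that these divisors exist for a general $\cE$ of even degree, and for a general $\cE$ of odd degree on a general curve. In our terms these are cases of Theorem \ref{thm-introBN} with $r(\bv)=1$ and $\Delta(\bv)=\chi(\bv)=0$. Sections of particular prioritary bundles on ruled surfaces are studied in \cite{CM}. The model for Theorem \ref{thm-introTensor} is the work of Coskun, Huizenga and Kopper \cite{CHK}, who solve the tensor product problem on $\PP^2$ when one character is sufficiently divisible, and who suggest studying it on other surfaces.

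The proof of Theorem \ref{thm-introBN} follows the strategy of \cite{CH}: we apply elementary modifications to a direct sum. Our summands are twisted pullbacks from $C$, and we control them using results of Raynaud \cite{Raynaud} and Popa and Roth \cite{PR}. For Theorem \ref{thm-introTensor} we regard the normalized value of $h^0(X,\cV\te\cW)$ as a function of $\bv$ and $\bw$. It is convex in each variable on suitable regions, so it suffices to evaluate it at extreme points, where we reduce to Theorem \ref{thm-introBN}. The idea of building orthogonal bundles from extremal ones also appears in \cite{CHK}.

\subsection*{Organization of the paper} In \S\ref{sec-prelim} we fix notation and describe the general prioritary sheaf. In \S\ref{sec-BN} we prove a stronger form of Theorem \ref{thm-introBN}. In \S\ref{sec-tensor} we prove a stronger form of Theorem \ref{thm-introTensor}, and we end with a discussion of the hypotheses.

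\section{Preliminaries}\label{sec-prelim}

\subsection{Ruled surfaces} Our reference is \cite[\S V.2]{Hartshorne}. Put $\cE=\pi_*\OO_X(E)$. Then $X=\PP\cE$, $\deg\cE=-e$, and $R\pi_*\OO_X(kE)=\Sym^k\cE$ for $k\geq -1$, where $\Sym^{-1}\cE=0$. If $e=0$, then $\cE$ is an extension of line bundles of degree $0$. If $e<0$, then $\cE$ is stable, and its symmetric powers are semistable by \cite{NS}. To treat all cases together we set
$$e_+=\max\{e,0\},\qquad D=\begin{cases}E&\text{if }e\geq 0,\\ E+\frac e2F&\text{if }e<0.\end{cases}$$

We often use the following consequence of the Leray spectral sequence. Let $\cU$ be a torsion-free sheaf. If all summands of its restriction to a general fiber have degree at least $-1$, then $H^2(X,\cU)=0$. If they all have degree at most $-1$, then $H^0(X,\cU)=0$.

\subsection{Numerical invariants}\label{ssec-num} Characters are taken up to numerical equivalence. The discriminant is $\Delta=\frac12\nu^2-\ch_2/r$. Define a linear function by
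$$\chi_D(\bu)=c_1(\bu)\cdot D+(1-g)r(\bu).$$
If $e\geq0$, then $\chi_D(\bu)=\chi(\bu|_E)=\chi(\bu)-\chi(\bu(-E))$, and twisting by $-E$ increases $\chi_D(\bu)$ by $e\,r(\bu)$. If $\bu$ has positive rank and $x=\nu(\bu)\cdot F$, the Riemann-Roch formula reads
\begin{equation}\label{eq-RR}
\chi(\bu)=(x+1)\chi_D(\bu)+r(\bu)\left(e_+\frac{x(x+1)}2-\Delta(\bu)\right).
\end{equation}

Let $\bp$ be the character of a point and let $\bff_d=\ch\OO_F(d)=\bff_0+d\bp$. We say a class is \emph{pure of degree $d$} if it has the form $\ch\pi^*A(dE)$ for a (possibly rational) class $A$ in the Grothendieck group of $C$. Degrees of pure classes add under products. A pure class of rank zero is a multiple of $\bff_d$, and one of positive rank has $\Delta=0$. Pure classes of degree $-1$ have $\chi=0$, and those of degree $0$ have $\chi=\chi_D$.

A character $\bv$ of rank $r>0$ and level $k$ is uniquely a sum
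$$\bv=\bv^++\bv^-$$
with $\bv^+$ pure of degree $k$ and $\bv^-$ pure of degree $k-1$. Explicitly, $\bv^+=\ch\pi^*A(kE)$ with $A=R\pi_*\bv(-kE)$. The ranks of $\bv^+$ and $\bv^-$ are $a=r-b>0$ and $b=r(k-\nu(\bv)\cdot F)\geq 0$. A direct computation gives
\begin{equation}\label{eq-delta}
\delta(\bv):=a\chi_D(\bv^-)-b\chi_D(\bv^+)=r^2\Delta(\bv)+\tfrac12\,ab\,e_+ .
\end{equation}

\begin{definition}
A character $\bv$ of positive rank is \emph{admissible} if $\delta(\bv)\geq 0$.
\end{definition}

Every character with $\Delta\geq0$ is admissible. By (\ref{eq-delta}), admissibility is preserved by scaling, by duality, and by multiplication with a pure class of positive rank. If $b=0$, it says that $\bv^-$ is a nonnegative multiple of $\bff_{k-1}$. Adding $\bp$ to $\bv$ adds $\bff_k$ to $\bv^+$ and subtracts $\bff_{k-1}$ from $\bv^-$. This raises $\chi_D(\bv^+)$ by $1$, lowers $\chi_D(\bv^-)$ by $1$, and lowers $\delta(\bv)$ by $r$.

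\subsection{Prioritary sheaves} A torsion-free sheaf $\cV$ is \emph{$F$-prioritary} if $\Ext^2(\cV,\cV(-F))=0$ for every fiber $F$. By Serre duality this holds whenever the restriction of $\cV$ to a general fiber is balanced.

\begin{theorem}[Walter \cite{Walter}]
If $\cP_F(\bv)$ is nonempty, then it is smooth and irreducible. Its general member is balanced on a general fiber, and is locally free if $r(\bv)\geq 2$.
\end{theorem}

(In rank one the statement is clear.) So an open condition holds for the general sheaf once it holds for one prioritary sheaf. We have two ways to make new sheaves from a torsion-free sheaf $\cV$ of level $k$ which is balanced on a general fiber.

The first is an \emph{elementary modification}, the kernel of a general surjection from $\cV$ to the structure sheaf of a general point. It has character $\ch\cV-\bp$ and has the same restrictions as $\cV$ to $E$ and to a general fiber. It has the same $h^2$, and its $h^0$ is $\max\{h^0(X,\cV)-1,0\}$ (see \cite[Lemma 2.7]{CH}). In particular, if $\cV$ is nonspecial with $h^2=0$, then so is the modification.

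For the second, let $d\leq k$ and let $F_1,\ldots,F_m$ be general fibers. Choose subsheaves $\OO_{F_i}(d)\subset \cV(F_i)|_{F_i}$. Their preimage $\widetilde\cV$ in $\cV(\sum F_i)$ is prioritary and fits in a sequence
\begin{equation}\label{eq-fiber}
0\to\cV\to\widetilde\cV\to\bigoplus_{i=1}^m\OO_{F_i}(d)\to0.
\end{equation}

\begin{lemma}\label{lem-structure}
The stack $\cP_F(\bv)$ is nonempty if and only if $b>0$ or $\bv$ is admissible. In that case its general member fits in a sequence
$$0\to\cV^+\to\cV\to\cV^-\to0,\qquad \cV^+=\pi^*A(kE),\quad \cV^-=\pi^*B((k-1)E),$$
with $\ch\cV^\pm=\bv^\pm$ and $A$ locally free. If $b>0$, then $(A,B)$ is a general pair of vector bundles.
\end{lemma}

\begin{proof}
We may assume $k=0$. If $b=0$ and $\cV\in\cP_F(\bv)$ is general, then $\cV(-E)$ has only $H^1$, so $\Delta(\bv)\geq0$ by (\ref{eq-RR}). Conversely, if $b>0$ we can take $\cV=\pi^*A\oplus\pi^*B(-E)$ for any bundles $A,B$ of the right ranks and degrees. If $b=0$ and $\bv$ is admissible, we apply (\ref{eq-fiber}) to $\pi^*A$ with $d=-1$.

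These examples satisfy the open conditions $R^1\pi_*\cV=0$ and $\pi_*\cV(-E)=0$. Under these conditions, the resolution of the diagonal in $X\times_CX$ gives the sequence, with $A=\pi_*\cV$ and $B=R^1\pi_*\cV(-E)\te\det\cE$. When $b>0$, the direct sums show that every pair of bundles occurs.
\end{proof}

\section{The Brill-Noether theorem}\label{sec-BN}

In this section, we compute the Betti numbers of a general sheaf. For a character $\bv$ of level $k$, with $a,b$ as in \S\ref{ssec-num}, let (H) be the hypothesis that at least one of the following holds.
\begin{enumerate}
\item[(a)] We have $e\geq 0$ or $g\leq 1$.
\item[(b)] The surface $X$ is very general with invariant $e<0$, in the sense of \S\ref{ssec-sym}.
\item[(c)] We have $k\leq 1$.
\item[(d)] We have $2a\geq(k+1)^2$, and either $b=0$ or $2b\geq k^2$.
\end{enumerate}

\begin{theorem}\label{thm-betti}
Let $\bv$ be an admissible character of level $k$ satisfying {\rm(H)}, and let $\cV\in\cP_F(\bv)$ be general.
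\begin{enumerate}
\item If $\nu(\bv)\cdot F\geq-1$, then $h^2(X,\cV)=0$. If $\nu(\bv)\cdot F\leq -1$, then $h^0(X,\cV)=0$.
\item Suppose $k\geq 0$. If $k=0$, or $e\leq0$, or $\chi_D(\bv)\geq0$, then $\cV$ is nonspecial.
\item If $e>0$, $k\geq1$ and $\chi_D(\bv)<0$, then $H^0(X,\cV)=H^0(X,\cV(-E))$ and $h^1(X,\cV)>0$.
\item If $k\geq0$, then $h^0(X,\cV)=\max\{0,\chi(\bv(-jE)):0\leq j\leq k\}$.
\end{enumerate}
\end{theorem}

When $\nu(\bv)\cdot F<-1$, we compute $h^2$ by Serre duality. (In rank one, use $h^2(L\te I_Z)=h^2(L)$ first.)

\subsection{Symmetric powers}\label{ssec-sym} The stack of bundles of fixed rank and degree on $C$ is irreducible. We say that a bundle $G$ on $C$ has property $(R_r)$ if $G\te A$ is nonspecial for a general bundle $A$ of rank $r$ and any given degree. If $G$ has a filtration whose factors have equal slopes and satisfy $(R_r)$, then $G$ satisfies $(R_r)$.

We need the following bound of Popa and Roth \cite[\S4]{PR}. If $G$ has rank $n$ and $d_m$ is the largest degree of a subsheaf of rank $m<n$, then the Quot scheme of subsheaves of rank $m$ and degree $d$ has dimension at most $m(n-m)+n(d_m-d)$.

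\begin{proposition}\label{prop-curve}
Let $G$ be a semistable bundle of rank $n$ on $C$ with $2\mu(G)\in\Z$. Then $G$ satisfies $(R_r)$ if $2r\geq n^2$, or if $n\leq2$, or if $g\leq1$.
\end{proposition}

The first case adapts the dimension count in \cite[\S8]{PR}, and the case $n=2$, $r=1$ is due to Raynaud \cite[Proposition 1.6.2]{Raynaud}. We include the arguments.

\begin{proof}
Passing to Jordan-H\"older factors, we may assume $G$ is stable. If $g\leq1$ this forces $n\leq2$. By Serre duality it is enough to show that $\Hom(A,G)=0$ for general $A$ with $\chi(A,G)\leq0$. Suppose not.

First let $2r\geq n^2$, so that $r\geq n$. Stratify the stack of pairs $(A,\phi)$ with $0\neq\phi\in\Hom(A,G)$ by the rank $m$ and the degree of the image $I$. Some stratum dominates the stack of bundles $A$. Since $\phi$ can be scaled, this stratum has dimension at least $1-\chi(A,A)$. It also maps to the Quot scheme $Q$ of subsheaves $I\subset G$. The fibers parameterize extensions of $I$ by a bundle $K$, so they have dimension at most $-\chi(K,K)-\chi(I,K)=-\chi(A,K)$. Put $s=m\mu(G)-\deg I\geq 0$. Then
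$$\dim Q\geq1-\chi(A,I)=1+rs-\frac mn\chi(A,G)\geq1+rs.$$
If $m=n$, then $\dim Q=ns\leq rs$. If $m<n$, then stability gives $d_m\leq m\mu(G)-\frac12$, and so $\dim Q\leq \frac{n^2}4+r(s-\frac12)\leq rs$. Both cases are contradictory.

It remains to treat $n=2$, $r=1$. For some $d\geq 0$, the saturations $M\subset G$ of the subsheaves $A$ have degree $\deg A+d$ and sweep out a subvariety of $\Pic(C)$ of dimension at least $g-d$. Hence $h^0(M^{-2}\te\det G)\geq g-d$, since this is the dimension of a tangent space to the Quot scheme. The line bundle $M^{-2}\te\det G$ has degree $2s$, where $0<s=\mu(G)-\deg M\leq g-1-d$. Thus equality holds in Clifford's theorem. This leaves only finitely many possibilities for $M$, although $g-d>0$.
\end{proof}

For $s\geq1$, let $\cR_s$ be the stack of rank two bundles of degree $s$ on $C$ equipped with a nonzero section. It is irreducible, being open in the stack of extensions of a coherent sheaf of rank $1$ and degree $s$ by $\OO_C$. The ruled surfaces with $e=-s$ are the projectivizations of the members of an open substack of $\cR_s$, namely those with no line subbundle of positive degree. \emph{Very general} means outside a countable union of proper closed substacks of $\cR_s$.

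\begin{proposition}\label{prop-vg}
If $g\geq1$ and $\cE\in\cR_s$ is very general, then $\Sym^k\cE$ satisfies $(R_r)$ for all $k$ and $r$.
\end{proposition}

\begin{proof}
For fixed $k$, $r$ and $\deg A$ the condition is open, so one example suffices. If $s$ is even, take $\cE=L\oplus L$ with $L$ effective of degree $s/2$. If $s$ is odd, let $f:C'\to C$ be a connected \'etale double cover with involution $\iota$, and take $\cE=f_*L$ with $L$ effective of degree $s$. Since $f^*\cE=L\oplus\iota^*L$, the bundle $\Sym^k\cE$ is the direct sum of the bundles $f_*(L^{k-i}\te\iota^*L^i)$ for $0\leq i<k/2$, together with a line bundle if $k$ is even. In both cases $\Sym^k\cE$ is a sum of semistable bundles of slope $ks/2$ and rank at most $2$, and Proposition \ref{prop-curve} applies.
\end{proof}

\subsection{Direct sums and elementary modifications} The next lemma supplies the sheaf that we modify.

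\begin{lemma}\label{lem-split}
Let $\bv$ be admissible of level $k$. There is an integer $m\geq0$ such that $\bv+m\bp$ is the character of
$$\cV_0=\pi^*A(kE)\oplus\pi^*B((k-1)E),$$
where $A,B$ are vector bundles of ranks $a,b$, and the values of $\chi_D$ on the two summands are both nonnegative or both nonpositive.
\end{lemma}

\begin{proof}
If $b=0$, choose $m$ so that $\bv^-=m\bff_{k-1}$. Suppose $b>0$. We can take $m=0$ unless $\chi_D(\bv^+)$ and $\chi_D(\bv^-)$ have strictly opposite signs. In that case admissibility gives $\chi_D(\bv^+)<0<\chi_D(\bv^-)$. One of these two numbers is an integer, since $k$ or $k-1$ is even. Let $m$ be its absolute value. Then $\chi_D$ vanishes on one of the summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-betti}]
Part (1) follows by restricting to a general fiber. Let $k\geq0$, and take $\cV_0$ as in Lemma \ref{lem-split} with $A$ and $B$ general. Performing $m$ elementary modifications on $\cV_0$ gives a member of $\cP_F(\bv)$. So for (2) it suffices to show that $\cV_0$ is nonspecial.

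If $k=0$, then $\cV_0$ has the same cohomology as $A$. If $e\leq0$, then it has the same cohomology as
$$(A\te\Sym^k\cE)\oplus(B\te\Sym^{k-1}\cE).$$
Both summands are nonspecial. This follows from (H) and Propositions \ref{prop-curve} and \ref{prop-vg} when $e<0$, and from the filtration by line bundles of degree $0$ when $e=0$. By (\ref{eq-RR}), their Euler characteristics are nonnegative multiples of the two values of $\chi_D$. Hence $\cV_0$ is nonspecial.

Now let $e>0$. The two summands of $\cV_0(-jE)|_E$ are general bundles on $E$, so they are nonspecial. If $\chi_D(\bv)\geq0$, then they have nonnegative Euler characteristic for every $j\geq0$, and so they have no $H^1$. The sheaves $\pi^*A(-E)$ and $\pi^*B(-E)$ have no cohomology, so repeated use of the restriction sequence for $E$ gives $H^1(X,\cV_0)=0$. This proves (2).

If instead $\chi_D(\bv)<0$, then $H^0(E,\cV_0|_E)=0$. Elementary modifications do not change this restriction, so $H^0(E,\cV|_E)=0$. Therefore $H^0(X,\cV)=H^0(X,\cV(-E))$. If $k\geq1$, then $H^2(X,\cV(-E))=0$, and $H^1(X,\cV)$ surjects onto $H^1(E,\cV|_E)\neq0$. This proves (3).

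For $0\leq j\leq k$, the subsheaf $\cV(-jE)$ has no $H^2$, so $h^0(X,\cV)\geq\chi(\bv(-jE))$. Let $j\geq 0$ be minimal such that (2) applies to $\bv(-jE)$. By (3) and (2), we have $h^0(X,\cV)=h^0(X,\cV(-jE))=\max\{0,\chi(\bv(-jE))\}$, which proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-introBN}]
The character $n\bv$ satisfies (d) if $2n\geq(k+1)^2$. Only the assertion that $\cV$ is special needs comment. Suppose $e>0$, $\chi(\bv)\geq 0$ and $\chi_D(\bv)<0$. Since $\Delta(\bv)\geq0$, formula (\ref{eq-RR}) rules out $-1<\nu(\bv)\cdot F\leq 0$. Thus $k\geq1$, and (3) gives $h^0(X,\cV)\geq h^1(X,\cV)>0$.
\end{proof}

\subsection{Inadmissible characters}\label{ssec-nonadm} By Lemma \ref{lem-structure}, the following result covers the remaining nonempty stacks of nonnegative level. The terms on the right are computed by Theorem \ref{thm-betti}.

\begin{proposition}
Suppose $\bv$ satisfies {\rm(H)}, $k\geq0$, $b>0$ and $\delta(\bv)<0$. Then a general $\cV\in\cP_F(\bv)$ has $h^i(X,\cV)=h^i(X,\cV^+)+h^i(X,\cV^-)$ for all $i$.
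\end{proposition}

\begin{proof}
By Lemma \ref{lem-structure}, $\cV^\pm$ is general in $\cP_F(\bv^\pm)$. As $H^2(X,\cV^+)=0$, we only need to show that sections of $\cV^-$ lift to $\cV$. Assume $H^0(X,\cV^-)\neq0$. By Theorem \ref{thm-betti} and (\ref{eq-RR}), there is a $j$ with $0\leq j\leq k-1$ such that $H^0(X,\cV^-)=H^0(X,\cV^-(-jE))$ and $\chi_D(\bv^-(-jE))\geq0$. Since $\delta(\bv(-jE))<0$, we get $\chi_D(\bv^+(-jE))>0$. The same two results now give $H^1(X,\cV^+(-jE))=0$, so the sections lift to $\cV(-jE)\subset\cV$.
\end{proof}

\section{Tensor products}\label{sec-tensor}

From now on $g\geq1$ and $X$ is arbitrary. Let $\bv,\bw$ be admissible characters of levels $k,l$, and put $N=k+l$. The letters $a,b$ continue to denote the ranks of $\bv^+,\bv^-$. Let $\Phi(\bv,\bw)$ be the largest of
$$0,\qquad\chi(\bv\bw(-jE))\quad(0\leq j<N),$$
$$\chi(\bv^+\bw(-jE)),\qquad\chi(\bv\bw^+(-jE))\quad(0\leq j\leq N),$$
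where we omit the terms with $j>0$ if $e\leq0$. We call the numbers in the second line the \emph{side terms}.

\begin{theorem}\label{thm-tensor}
For all sufficiently large $n,n'$ and general $\cV\in\cP_F(n\bv)$, $\cW\in\cP_F(n'\bw)$, we have
$$h^0(X,\cV\te\cW)=nn'\,\Phi(\bv,\bw),\qquad h^2(X,\cV\te\cW)=nn'\,\Phi(\bv^*(K_X),\bw^*).$$
In particular, $h^0=0$ if $N<0$, and $h^2=0$ if $N\geq1$.
\end{theorem}

The formula for $h^2$ follows from the one for $h^0$ by Serre duality. One inequality for $h^0$ is easy. Each term other than $0$, multiplied by $nn'$, is the Euler characteristic of one of the subsheaves $\cV\te\cW(-jE)$, $\cV^+\te\cW(-jE)$, $\cV\te\cW^+(-jE)$. In the stated ranges of $j$ these have degrees at least $-1$ on a general fiber, so they have no $H^2$. Therefore
\begin{equation}\label{eq-lower}
h^0(X,\cV\te\cW)\geq nn'\,\Phi(\bv,\bw).
\end{equation}
The same argument applies to the terms omitted when $e\leq0$, so Theorem \ref{thm-tensor} implies Theorem \ref{thm-introTensor}. We now prove the opposite inequality.

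\subsection{Large multiples} When neither factor is locally free we use the derived tensor product, so that $h^0$ is semicontinuous. Let $h_{n,n'}$ be the value of $h^0(X,\cV\te\cW)/nn'$ for general $\cV\in\cP_F(n\bv)$ and $\cW\in\cP_F(n'\bw)$.

\begin{lemma}\label{lem-div}
The numbers $h_{n,n'}$ are integers, and they equal their minimum whenever $n$ and $n'$ are sufficiently large.
\end{lemma}

The divisibility is a variant of the weight argument used to rule out Poincar\'e bundles \cite{DN}. It plays the role of the regularity lemma for matrix spaces in \cite{IQS,DM}.

\begin{proof}
On the smooth irreducible stack $\cP_F(n\bv)\times\cP_F(n'\bw)$, let $\cH$ be the zeroth derived direct image of the tensor product of the universal sheaves. It is a coherent sheaf of generic rank $nn'h_{n,n'}$, and a pair of scalar automorphisms $(\lambda,\lambda')$ acts on it by $\lambda\lambda'$. By smoothness, this rank is the Euler characteristic of the derived fiber of $\cH$ at any point. Choose a point of the form $(\cV^{\oplus n},\cW^{\oplus n'})$. The cohomology groups of the derived fiber are then representations of $\GL_n\times\GL_{n'}$. Their irreducible summands are products $U\te U'$, where a scalar $\lambda$ in either group acts on the corresponding factor by $\lambda$. There are two elements of $\GL_n$ whose commutator is a primitive $n$th root of unity $\zeta$. Taking determinants on $U$ gives $\zeta^{\dim U}=1$, so $n$ divides $\dim U$. Likewise $n'$ divides $\dim U'$, and hence $h_{n,n'}\in\Z$.

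Suppose the minimum is attained at $(m,m')$. Divide $n$ by $m$ and $n'$ by $m'$ with remainder, and form the corresponding direct sums. This gives $h_{n,n'}\leq h_{m,m'}+(m/n+m'/n')h_{1,1}$, and the second claim follows from integrality.
\end{proof}

Let $h(\bv,\bw)$ denote this minimum. It is homogeneous of degree one in each variable, so it extends to admissible classes with rational coefficients. In the rest of the proof, all classes may be rational. We have $h\geq\Phi$ by (\ref{eq-lower}), and we must show $h\leq\Phi$.

\subsection{Basic estimates} The assumption $g\geq1$ enters through the following standard fact.

\begin{lemma}\label{lem-G}
For every $\mu\in\Q$ there is a bundle $G$ of slope $\mu$ on $C$ such that $G\te G^*$ is a direct sum of line bundles of degree $0$.
\end{lemma}

\begin{proof}
Write $\mu=d/q$. The construction of Narasimhan and Seshadri \cite{NS} associates a bundle of rank $q$ and degree $d$ to unitary $q\times q$ matrices with $\prod_{i=1}^g[P_i,Q_i]=\exp(2\pi\sqrt{-1}\,d/q)$. Let $P_1,Q_1$ be a diagonal matrix and a cyclic permutation matrix with this commutator, and let the other matrices be the identity. Then $G\te G^*$ is a flat unitary bundle with abelian monodromy.
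\end{proof}

\begin{proposition}\label{prop-rules}
The function $h$ is symmetric and has the following properties.
\begin{enumerate}
\item If $\bv=\bv_1+\bv_2$, where the $\bv_i$ are admissible with $k-1\leq\nu(\bv_i)\cdot F\leq k$, then $h(\bv,\bw)\leq h(\bv_1,\bw)+h(\bv_2,\bw)$.
\item If $t\geq0$ and $d\leq k-1$, then $h(\bv+t\bff_d,\bw)\leq h(\bv,\bw)+t\max\{0,\chi(\bff_d\bw)\}$.
\item If $\bv$ is pure and $N\geq0$, then $h(\bv,\bw)=\max\{0,\chi(\bv\bw(-jE)):0\leq j\leq N\}$. If moreover $N=0$, or $e\leq0$, or $\chi_D(\bv\bw)\geq0$, then $h(\bv,\bw)=\max\{0,\chi(\bv\bw)\}$.
\item If $e>0$ and $\chi_D(\bv\bw)\leq0$, then $h(\bv,\bw)=h(\bv(-E),\bw)$.
\item If $N\geq1$, and $e\leq0$ or $\chi_D(\bv^-\bw)\geq0$, then
$$h(\bv,\bw)\leq h(\bv^+,\bw)+\max\{0,\chi(\bv^-\bw)\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The direct sum of general sheaves with characters $n\bv_1$ and $n\bv_2$ is balanced on a general fiber, and is therefore prioritary.

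(2) Tensor (\ref{eq-fiber}) with $\cW$. The bundles $\cW|_{F_i}(d)$ are balanced, hence nonspecial.

(3) The lower bounds were proved above. After scaling, $\bv$ is the character of $\cV=\pi^*G(kE)$, where $G$ is a bundle of some rank $q$ as in Lemma \ref{lem-G}. The class $\bv\bw$ is admissible of level $N$. Take $n$ sufficiently large and divisible, so that $n\bv\bw$ satisfies (H), and let $\cU\in\cP_F(n\bv\bw)$ be general. The prioritary sheaf $\cW=\cU\te\cV^*$ has character $nq^2\bw$, and
$$\cV\te\cW=\bigoplus_{i=1}^{q^2}\cU\te\pi^*L_i,\qquad \deg L_i=0.$$
Each summand is general in $\cP_F(n\bv\bw)$, so Theorem \ref{thm-betti} gives the upper bounds.

(4) Put $m=\delta(\bv)/r(\bv)\geq0$, so that $\delta(\bv+m\bp)=0$. Then a multiple of $\bv+m\bp$ is the character of a bundle $\pi^*A(kE)\oplus\pi^*B((k-1)E)$ whose nonzero summands have slope $\nu(\bv)\cdot E$ on $E$. We are free to choose $A$ and $B$, and elementary modifications do not affect the restriction to $E$. So for any bundle $G_1$ on $E$ of slope $\nu(\bv)\cdot E$, some $\cP_F(n\bv)$ contains a sheaf whose restriction to $E$ is a sum of copies of $G_1$. The same holds for $\bw$ and any bundle $G_2$ of slope $\nu(\bw)\cdot E$. Choose $G_1$ as in Lemma \ref{lem-G}, and let $G_2=G_1^*\te U$ with $U$ general of slope $\nu(\bv\bw)\cdot E\leq g-1$. Then $H^0(E,G_1\te G_2)=0$. By semicontinuity $H^0(E,\cV\te\cW|_E)=0$ for general $\cV,\cW$ when $n,n'$ are sufficiently divisible, and the restriction sequence gives (4).

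(5) If $b=0$, apply (2) to $\bv^+$. If $b>0$, apply (1) to $\bv=\bv^++\bv^-$ and then (3) to $\bv^-$.
\end{proof}

\subsection{The upper bound} Call the pair $(\bv,\bw)$ \emph{good} if $h(\bv,\bw)\leq\Phi(\bv,\bw)$. We prove by induction on $N$ that every pair is good. The numbers (1)--(5) refer to Proposition \ref{prop-rules}.

If $N<0$, then $\cV\te\cW$ has negative degrees on a general fiber, so $h(\bv,\bw)=0$. If $N=0$, then (1) or (2) gives $h(\bv,\bw)\leq h(\bv^+,\bw)$, and the pair is good by (3).

Now fix $N\geq1$ and assume the result for smaller values. If $e>0$, every term in $\Phi(\bv(-E),\bw)$ also occurs in $\Phi(\bv,\bw)$. So by (4), a pair with $e>0$ and $\chi_D(\bv\bw)\leq0$ is good. In proving that a pair is good we may therefore assume that
\begin{equation}\label{eq-star}\tag{$\ast$}
e\leq0\quad\text{or}\quad\chi_D(\bv\bw)>0.
\end{equation}
Put $\rho=k+\nu(\bw)\cdot F$, so that $N-1<\rho\leq N$. We record the identities
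\begin{equation}\label{eq-ids}
\chi(\bff_{k-j}\bw)=(\rho-j+1)r(\bw),\qquad a\chi_D(\bv^-\bw)-b\chi_D(\bv^+\bw)=r(\bw)\delta(\bv).
\end{equation}

\begin{lemma}\label{lem-easy}
The pair $(\bv,\bw)$ is good if $\chi(\bv^-\bw)\leq0$, or if $\delta(\bv)=0$.
\end{lemma}

\begin{proof}
Assume (\ref{eq-star}). By (\ref{eq-ids}) we have $r(\bv)\chi_D(\bv^-\bw)\geq b\chi_D(\bv\bw)$, so (5) applies. If $\chi(\bv^-\bw)\leq0$, it gives $h(\bv,\bw)\leq h(\bv^+,\bw)$, which is at most $\Phi(\bv,\bw)$ by (3).

Suppose $\delta(\bv)=0$ and $\chi(\bv^-\bw)>0$. Then $b>0$, and $\chi_D/r$ takes the same value $\sigma$ on $\bv^+\bw$, $\bv^-\bw$ and $\bv\bw$. By (\ref{eq-RR}),
\begin{align*}
\frac{\chi(\bv^-\bw)}{b\,r(\bw)}&=\rho\sigma+e_+\frac{\rho(\rho-1)}2-\Delta(\bw),\\
\frac{\chi(\bv^+\bw)}{a\,r(\bw)}&=(\rho+1)\sigma+e_+\frac{\rho(\rho+1)}2-\Delta(\bw).
\end{align*}
We have $\sigma>0$. This follows from (\ref{eq-star}) if $e>0$, and from the first equation and $\Delta(\bw)\geq0$ if $e\leq0$. Hence $\chi(\bv^+\bw)>0$, and (3) gives $h(\bv^+,\bw)=\chi(\bv^+\bw)$. Now (5) shows that $h(\bv,\bw)\leq\chi(\bv\bw)$.
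\end{proof}

The next lemma is the main step when $e>0$.

\begin{lemma}\label{lem-side}
If $\Phi(\bv,\bw)$ equals one of the side terms, then $(\bv,\bw)$ is good.
\end{lemma}

\begin{proof}
Put $s_i=\chi(\bv^+\bw(-iE))$. By symmetry, we may assume $\Phi(\bv,\bw)=s_j$. We may also assume (\ref{eq-star}) and, by Lemma \ref{lem-easy} and its symmetric version, that $\chi(\bv^-\bw)>0$ and $\chi(\bv\bw^-)>0$. Then $\chi(\bv\bw)>s_0$, so $j\geq1$ and $e>0$.

The differences $s_i-s_{i+1}=\chi_D(\bv^+\bw(-iE))$ increase with $i$. Since $s_j$ is maximal, they are nonpositive for $0\leq i<j$. Put $\gamma=-\chi_D(\bv^+\bw)\geq0$. From $\chi(\bv\bw)\leq s_j$ and (\ref{eq-star}) we obtain
\begin{equation}\label{eq-gamma}
\chi(\bv^-\bw)\leq s_j-s_0\leq j\gamma,\qquad \chi_D(\bv^-\bw)>\gamma.
\end{equation}
Let $\bu$ be the pure class of degree $k-1$ and rank $1$ with $\chi(\bu\bw)=0$. It exists because $\chi(\bff_{k-1}\bw)=\rho\,r(\bw)>0$. Write $\bv^-=b\bu+\tau\bff_{k-1}$. Then $\chi(\bv^-\bw)=\tau\rho\,r(\bw)$, so $\tau>0$ and
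\begin{equation}\label{eq-u}
\chi_D(\bv^-\bw)=b\chi_D(\bu\bw)+\chi(\bv^-\bw)/\rho.
\end{equation}

\emph{Case 1: $N=1$.} Here $j=1$, and $h(\bu,\bw)=0$ by (3). The class $\bv_1=\bv^++\tau\bff_{k-1}$ is admissible, and $h(\bv,\bw)\leq h(\bv_1,\bw)$ by (1). We repeat this step for $\bw$. Let $\bu'$ be pure of degree $l-1$ and rank $1$ with $\chi(\bv_1\bu')=0$, and write $\bw^-=r(\bw^-)\bu'+\tau'\bff_{l-1}$. Pure classes of degree $-1$ have $\chi=0$, so $\chi(\bv_1\bw^-)=\chi(\bv\bw^-)>0$ and $\tau'>0$. Setting $\bw_1=\bw^++\tau'\bff_{l-1}$, we get $h(\bv_1,\bw)\leq h(\bv_1,\bw_1)$.

By construction $\chi(\bv_1\bw_1)=\chi(\bv\bw)\leq s_1$. Since $\bff_{k-1}\bff_{l-1}=0$, we also have
$$\chi(\bv_1\bw_1(-E))=\chi(\bv^+\bw^+(-E))=s_1.$$
Thus $\chi_D(\bv_1\bw_1)\leq0$. By (4) and the case $N=0$, we conclude that $h(\bv_1,\bw_1)=h(\bv_1(-E),\bw_1)\leq\max\{0,s_1\}=s_1$.

\emph{Case 2: $N\geq2$.} We first show that $j<N$. Suppose $j=N$, and write $\sigma=\chi_D/r$. We have
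$$0\leq s_N=\chi(\bv\bw^+(-NE))=\chi_D(\bv^+\bw^+(-NE)),$$
so $\sigma(\bv^+\bw^+)\geq-Ne$. Comparing $s_N$ with the two side terms of index $N-1$ shows that $\sigma(\bv^+\bw)$ and $\sigma(\bv\bw^+)$ are both at most $-(N-1)e$. Therefore
$$\sigma(\bv\bw)=\sigma(\bv^+\bw)+\sigma(\bv\bw^+)-\sigma(\bv^+\bw^+)\leq(2-N)e\leq0,$$
contrary to (\ref{eq-star}).

Hence $j<\rho$, and (\ref{eq-gamma}) gives $\chi(\bv^-\bw)/\rho\leq\gamma<\chi_D(\bv^-\bw)$. By (\ref{eq-u}) it follows that $\chi_D(\bu\bw)>0$, and that there is a rational $t$ with $0<t\leq b$ and $\chi_D((\bv^--t\bu)\bw)=\gamma$. By (3), $h(\bu,\bw)=0$.

Next we show that $j=1$. If $j\geq2$, then $\chi_D(\bv^+\bw(-E))\leq0<\chi_D(\bu\bw)$, so $\bv^+(-E)=a\bu-\tau''\bff_{k-1}$ with $\tau''>0$. Then
$$s_j=a\chi(\bu\bw(-(j-1)E))-\tau''\chi(\bff_{k-j}\bw)<a\,h(\bu,\bw)=0,$$
which contradicts $\Phi\geq0$.

Finally, let $\bv_1=\bv-t\bu$. It has level $k$, with $\bv_1^+=\bv^+$ and $\bv_1^-=\bv^--t\bu$. We have $\chi_D(\bv_1^+\bw)=-\gamma$ and $\chi_D(\bv_1^-\bw)=\gamma$. So $\bv_1$ is admissible by (\ref{eq-ids}), and $\chi_D(\bv_1\bw)=0$. By (1) and (4),
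$$h(\bv,\bw)\leq h(\bv_1,\bw)=h(\bv_1(-E),\bw).$$
Moreover $\chi_D(\bv_1^-\bw(-E))\geq\gamma\geq0$, and $\chi(\bv_1^-\bw(-E))=\chi(\bv^-\bw)-\gamma\leq0$ by (\ref{eq-gamma}) with $j=1$. Applying (5) and then (3), we get $h(\bv_1(-E),\bw)\leq h(\bv^+(-E),\bw)\leq\Phi(\bv,\bw)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tensor}]
We complete the induction. Assume (\ref{eq-star}). If $e>0$, then $\chi(\bv\bw(-jE))$ decreases with $j$. So by Lemma \ref{lem-side} we may assume that $\Phi(\bv,\bw)$ equals $\Phi_0:=\max\{0,\chi(\bv\bw)\}$. Put
$$\bz=(\rho+1)\bff_{k-1}-\rho\bff_k,\qquad\bv_t=\bv+t\bz.$$
Then $\chi(\bz\bw)=0$, so $\chi(\bv_t\bw)$ is independent of $t$. Also $\delta(\bv_t)=\delta(\bv)+t(a(\rho+1)+b\rho)$. Let $I$ be the set of real numbers $t$ such that
\begin{itemize}
\item $\delta(\bv_t)\geq0$,
\item $\chi_D(\bv_t\bw)\geq0$ if $e>0$, and
\item every side term of $(\bv_t,\bw)$ is at most $\Phi_0$.
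\end{itemize}
These are linear inequalities with rational coefficients. So $I$ is a closed interval containing $0$, its finite endpoints are rational, and it has a lower endpoint $t_-$. For rational $t\in I$ we have $\Phi(\bv_t,\bw)=\Phi_0$. At an endpoint one of the inequalities is an equality. The pair $(\bv_t,\bw)$ is then good, by Lemma \ref{lem-easy}, by (4) and induction, or by Lemma \ref{lem-side}, respectively.

Suppose $r(\bw^-)>0$. Then $\chi(\bz\bw^+)=-\chi(\bz\bw^-)=(\rho-N+1)r(\bw^-)>0$, so $I$ also has an upper endpoint $t_+$. The class $\bv$ is a convex combination of $\bv_{t_-}$ and $\bv_{t_+}$, and (1) gives $h(\bv,\bw)\leq\Phi_0$.

Suppose $r(\bw^-)=0$. Then $\rho=N$ and $\bz=\bff_{k-1-N}$. Since $\bv=\bv_{t_-}+|t_-|\bz$ and $\chi(\bz\bw)=0$, (2) gives $h(\bv,\bw)\leq h(\bv_{t_-},\bw)\leq\Phi_0$.

Hence $h=\Phi$, and Lemma \ref{lem-div} finishes the proof.
\end{proof}

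When $e\leq0$, the theorem gives a criterion in terms of discriminants.

\begin{corollary}
Suppose $e\leq0$ and $N\geq1$. Put $t=r(\bv^+)/r(\bv)$ and $\rho=k+\nu(\bw)\cdot F$, and define $t',\rho'$ by exchanging $\bv$ and $\bw$. If
$$t(1-t)\Delta(\bw)\leq\rho(\rho+1)\Delta(\bv)\quad\text{and}\quad t'(1-t')\Delta(\bv)\leq\rho'(\rho'+1)\Delta(\bw),$$
then the general $\cV\te\cW$ is nonspecial for all large $n,n'$. If $\chi(\bv\bw)=0$, the two inequalities are also necessary.
\end{corollary}

\begin{proof}
By (\ref{eq-RR}) and (\ref{eq-delta}),
$$\frac{\chi(\bv\bw)}{\rho+t}-\frac{\chi(\bv^+\bw)}{t(\rho+1)}=r(\bv)r(\bw)\,\frac{\rho(\rho+1)\Delta(\bv)-t(1-t)\Delta(\bw)}{t(\rho+t)(\rho+1)}.$$
Since $t(\rho+1)\leq\rho+t$, the first inequality implies $\chi(\bv^+\bw)\leq\max\{0,\chi(\bv\bw)\}$. The converse holds when $\chi(\bv\bw)=0$. The other side term is handled symmetrically.
\end{proof}

\subsection{Notes on the hypotheses}\label{ssec-notes} Two examples show that Theorem \ref{thm-tensor} needs both positive genus and multiples.

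\begin{example}\label{ex-genus0}
On a Hirzebruch surface, let $\bv=\bw=\ch(\OO\oplus\OO(-F))$. Then $\Phi(\bv,\bw)=0$, but $h^0(X,\cV\te\cW)=nn'$ for all $n,n'$.
\end{example}

\begin{example}\label{ex-multiple}
Let $X=C\times\PP^1$ with $g\geq1$. Let $\bv=\ch I_p(E)$ for a point $p$, and let $\bw=\ch\pi^*G$ with $\mu(G)=g-\frac12$. Then $\chi(\bv\bw)=0$ and $\chi(\bv^+\bw)<0$, so $\Phi(\bv,\bw)=0$. However, every $\cV\in\cP_F(\bv)$ contains the pullback of a line bundle of degree $0$, because a horizontal section passes through each point of $X$. Hence $h^0(X,\cV\te\cW)\geq r(\cW)/2$ for general $\cW\in\cP_F(n'\bw)$, however large $n'$ is. So, in contrast with the theorem of \cite{CHK} on $\PP^2$, taking a multiple of one character is not enough.
\end{example}

We do not know whether hypothesis (H) can be dropped from Theorem \ref{thm-betti}. It was used only to know that symmetric powers of $\cE$ satisfy $(R_r)$. Conversely, for $e<0$, the conclusion of Theorem \ref{thm-betti} for $\bv=\ch\pi^*A(kE)$ says precisely that $\Sym^k\cE\te A$ is nonspecial for general $A$. In view of Proposition \ref{prop-curve}, the theorem holds on all ruled surfaces without (H) if and only if the following question has a positive answer.

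\begin{problem}
Let $\cE$ be any stable bundle of rank two on a curve of genus $g\geq2$. Does $\Sym^k\cE$ satisfy $(R_r)$ when $k\geq2$ and $2r<(k+1)^2$?
\end{problem}

For $r=1$ this includes asking whether $\Sym^k\cE$ has a theta divisor when its slope is an integer. Semistability alone cannot settle the question, since Raynaud \cite{Raynaud} constructed semistable bundles of integral slope with no theta divisor. The quadratic bound in (d) is probably not optimal. Linear bounds for the closely related problem of base points of generalized theta functions have recently been announced in \cite{Linear}, and we have not used them here.

\end{document}
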